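\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PX}{{\rm P}}
\newcommand{\EX}{{\rm E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title[A short proof of the Ciesielski--Taylor identity]{A short proof of the Ciesielski--Taylor identity for positive self-similar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kyprianou and Patie extended the Ciesielski--Taylor identity to positive self-similar Markov processes without positive jumps. We give a short proof of their full theorem, including the killed case, the explicit Laplace transform and self-decomposability. One application of Kac's method expresses the Laplace transforms of both sides through expected occupation integrals, and these are computed from scaling and one stopped martingale. The proof needs no scale functions, Wiener--Hopf factorization or infinitesimal generators, and it does not assume the law of the first passage time.
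\end{abstract}

\maketitle

\section{Introduction}

Let $Q^{(\nu)}$ be the law of a Bessel process $X$ of dimension $\nu>0$ issued from the origin, and write
\[
T_a=\inf\{t\geq 0: X_t=a\},\qquad a\geq 0 .
\]
The Ciesielski--Taylor identity states that, for $a>0$,
\begin{equation}\label{eq:bessel}
\left(T_a,\,Q^{(\nu)}\right)\stackrel{(d)}{=}\left(\int_0^\infty\Id{X_s\leq a}\,ds,\;Q^{(\nu+2)}\right).
\end{equation}
It was found in \cite{CT} for integer $\nu$ and proved for all $\nu$ by Getoor and Sharpe \cite{GS}. Biane \cite{Biane} obtained a version for diffusions, and Yor \cite{Yor} explained \eqref{eq:bessel} through local times. Examples with jumps appear in Bertoin \cite{Bertoin92} and in Carmona, Petit and Yor \cite{CPY}. Kyprianou and Patie \cite{KP} then brought the self-similar cases together in one theorem, whose setting we now recall.

Let $(\xi,\P)$ be a spectrally negative L\'evy process started at $0$. As usual, negatives of subordinators are excluded. We allow $\xi$ to be killed at an independent exponential time, after which it equals $-\infty$. Its Laplace exponent is defined by $\E[e^{u\xi_t}]=e^{t\psi(u)}$ for $u>0$, and by continuity at $u=0$. The function $\psi$ is convex and tends to $+\infty$. It has a largest zero $\theta\geq0$ and is positive on $(\theta,\infty)$.

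Fix $\alpha>0$. Lamperti \cite{Lamperti} associates with $\xi$ a process $X$ started at $x>0$, defined up to time $T_0$ by
\begin{equation}\label{eq:lamperti}
X_t=xe^{\xi_s}\quad\text{when}\quad t=x^\alpha\int_0^s e^{\alpha\xi_r}\,dr<T_0 .
\end{equation}
The two clocks are thus related by $ds=X_t^{-\alpha}dt$. When $\theta<\alpha$, the process can also be started at $0$. For $\theta=0$ one takes the weak limit as $x\downarrow0$ \cite{BYent,BYmom,CC,CKPR}. For $0<\theta<\alpha$ one takes the recurrent extension that leaves $0$ continuously \cite{Fitz,Rivero1,Rivero2}. We denote the resulting laws by $\PX^\psi_x$, $x\geq0$. Besides \eqref{eq:lamperti}, we use only the following basic properties of this construction.
\begin{itemize}
\item $X$ is a c\`adl\`ag strong Markov process on $[0,\infty)$ without positive jumps, and $0$ is not absorbing.
\item For $c>0$ and $x\geq0$, the law of $(cX_{c^{-\alpha}t})_{t\geq0}$ under $\PX^\psi_x$ is $\PX^\psi_{cx}$.
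\end{itemize}

The theorem of Kyprianou and Patie, Theorem \ref{thm:ct} below, replaces the shift $\nu\mapsto\nu+2$ by a transformation $\psi\mapsto\T_\alpha\psi$. Their proof, which is the only approach to the general case that we know of, starts from Patie's formula \cite{Patie} for the Laplace transform of $T_a$. They extend it to killed $\xi$ through the generator of the recurrent extension. They then decompose the path at its first passage below $a$. This requires the ruin probability, the law of the undershoot and a potential density, all in terms of scale functions, followed by a limit as the starting point decreases to $a$.

Our purpose is to remove all of these steps. The key observation is that a process started at $0$ visits each $x\leq a$ before it exceeds $a$. An expected occupation integral from $x$ is therefore the same integral from $0$, minus the part accumulated before $T_x$. This subtraction solves Kac's integral equation for the passage time and for the occupation time at once, with no need to know how the process returns below $a$. The main argument takes from L\'evy process theory only the martingale $e^{u\xi_t}-\psi(u)\int_0^te^{u\xi_s}ds$ and the standard facts about long-time behaviour. Several ingredients have precedents, which are credited where they occur, and all four lemmas are proved here.

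Section 2 treats the transformation, Section 3 contains the theorem and its proof, and Section 4 gives examples.

\section{The transformation $\T_\beta$}

Following \cite{KP}, for $\beta>0$ put
\[
\T_\beta\psi(u)=\frac{u}{u+\beta}\,\psi(u+\beta),\qquad u\geq0 .
\]
The next lemma is needed for the theorem to make sense. It is proved in \cite{KP} by Wiener--Hopf factorization. Like Chazal, Kyprianou and Patie \cite{CKP}, we use the L\'evy--Khintchine formula instead. Up to a change of drift, $\T_\beta$ truncates each jump at an independent exponential level. For subordinators this idea is Gnedin's sliced splitting \cite{Gnedin}.

\begin{lemma}\label{lem:T}
For $\beta>0$, the function $\T_\beta\psi$ is the Laplace exponent of an unkilled spectrally negative L\'evy process.
\end{lemma}

\begin{proof}
For $u>0$ write
\[
\psi(u)=\gamma u+\tfrac12\sigma^2u^2+\int_{(0,\infty]}k_y(u)\,\Pi(dy),\qquad k_y(u)=e^{-uy}-1+u(y\wedge1),
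\]
where $\int(y\wedge1)^2\,\Pi(dy)<\infty$ and $\Pi(\{\infty\})$ is the killing rate. The linear map $\T_\beta$ sends $u$ to $u$ and $u^2$ to $u^2+\beta u$. If $\mathbf e$ is exponential with rate $\beta$, then for $y\in(0,\infty]$
\[
\E\big[1-e^{-u(y\wedge\mathbf e)}\big]=\int_0^yue^{-(u+\beta)z}\,dz=\frac{u}{u+\beta}\big(1-e^{-(u+\beta)y}\big).
\]
Hence $\T_\beta k_y(u)=\E[k_{y\wedge\mathbf e}(u)]+u\rho(y)$, where
\[
0\leq\rho(y)=\int_0^{y\wedge1}(1-e^{-\beta z})\,dz\leq\beta(y\wedge1)^2 .
\]
Integrating against $\Pi$ puts $\T_\beta\psi$ in L\'evy--Khintchine form, with jump measure $\Pi_\beta=\int\P(y\wedge\mathbf e\in\cdot\,)\,\Pi(dy)$. This measure integrates $(y\wedge1)^2$ and has no mass at $\infty$. Finally $\T_\beta\psi(u)\to\infty$ as $u\to\infty$, so the process is not the negative of a subordinator.
\end{proof}

\section{The Ciesielski--Taylor type identity}

Assume from now on that $\theta<\alpha$. As in \cite{Patie}, let
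\[
\I_{\psi,\alpha}(z)=\sum_{n=0}^\infty\frac{z^n}{\psi(\alpha)\psi(2\alpha)\cdots\psi(n\alpha)},
\]
where the term $n=0$ equals $1$. This is an entire function with positive coefficients.

\begin{thm}[Kyprianou and Patie \cite{KP}]\label{thm:ct}
Let $\alpha>0$, and let $\psi$ be the Laplace exponent of a possibly killed spectrally negative L\'evy process, with largest zero $\theta<\alpha$. For every $a>0$,
\[
\left(T_a,\,\PX_0^\psi\right)\stackrel{(d)}{=}\left(\int_0^\infty\Id{X_s\leq a}\,ds,\;\PX_0^{\T_\alpha\psi}\right).
\]
The common law is self-decomposable, and its Laplace transform at $q>0$ is $1/\I_{\psi,\alpha}(qa^\alpha)$.
\end{thm}

The proof rests on three lemmas, in which we omit the superscript $\psi$. Since there are no positive jumps, a path started at or below $x$ stays below $x$ before time $T_x$. In particular, $T_x$ increases with $x$ under $\PX_0$.

We need one identity for $\xi$. For $h>0$ let $\tau_h=\inf\{s\geq0:\xi_s=h\}$. Then
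\begin{equation}\label{eq:levy}
\psi(u)\,\E\int_0^{\tau_h}e^{u\xi_s}\,ds=e^{uh}\,\P(\tau_h<\infty)-1,\qquad u>\theta .
\end{equation}
Indeed, $e^{u\xi_t}-\psi(u)\int_0^te^{u\xi_s}ds$ is a martingale because $\xi$ has stationary independent increments. Stop it at $t\wedge\tau_h$ and let $t\to\infty$. The integral converges monotonically, and the first term is bounded by $e^{uh}$. On $\{\tau_h=\infty\}$ the first term tends to $0$ almost surely, since a non-zero L\'evy process that stays bounded above is killed or drifts to $-\infty$; see \cite[Chapter VI]{Bertoin96}.

The first lemma is a stopped form of the moment recursion of Bertoin and Yor \cite{BYmom}. Barczy and D\"oring \cite{BD} extended that recursion to recurrent extensions by means of a stochastic differential equation. Here scaling takes care of the visits to $0$.

\begin{lemma}\label{lem:powers}
We have $\EX_x[T_a]<\infty$ for $0\leq x\leq a$. Moreover, with the convention $0^0=1$,
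\begin{equation}\label{eq:powers}
\EX_0\int_0^{T_x}X_s^{u-\alpha}\,ds=\frac{x^u}{\psi(u)},\qquad x\geq0,\ u\geq\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Since $0$ is not absorbing, scaling gives a $t$ with $\delta=\PX_0(T_1\leq t)>0$. The strong Markov property at $T_x$ shows that $\PX_x(T_1\leq t)\geq\delta$ for all $x\in[0,1]$. Hence $\PX_x(T_1>nt)\leq(1-\delta)^n$ for these $x$, and the first claim follows by scaling.

By scaling again, the left side of \eqref{eq:powers} equals $Gx^u$ for a constant $G\leq\EX_0[T_1]<\infty$. Put
\[
p=\PX_1(T_2<T_0),\qquad J=\EX_1\int_0^{T_2\wedge T_0}X_s^{u-\alpha}\,ds\in(0,\infty).
\]
To go from $0$ to $2$, the process first reaches $1$. It then runs until it hits $2$ or $0$, and in the second case it starts afresh. Thus
\[
2^uG=G+J+(1-p)2^uG,\qquad\text{that is,}\qquad (2^up-1)\,G=J .
\]
After the time change \eqref{eq:lamperti}, identity \eqref{eq:levy} with $h=\log2$ reads $2^up-1=\psi(u)J$. Therefore $G=1/\psi(u)$.
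\end{proof}

The second lemma handles both random variables of the theorem: the passage time corresponds to $b=a$, and the occupation time to $b=\infty$, where we set $T_\infty=\infty$. The last display of its proof is the classical computation behind Kac's integral equation; see Kac \cite{Kac} and Fitzsimmons and Pitman \cite{FP}.

\begin{lemma}\label{lem:kac}
Let $a,q>0$, $b\in[a,\infty]$ and $f(x)=\I_{\psi,\alpha}(qx^\alpha)$. If
\[
C=1+q\,\EX_0\int_0^{T_b}f(X_s)\Id{X_s\leq a}\,ds
\]
is finite, then
\[
\EX_0\exp\left(-q\int_0^{T_b}\Id{X_s\leq a}\,ds\right)=\frac1C .
\]
For $b=a$ we have $C=f(a)$.
\end{lemma}

\begin{proof}
Integrate the series for $f$ term by term, using \eqref{eq:powers} with $u=\alpha,2\alpha,\dots$. This gives
\begin{equation}\label{eq:f}
f(x)=1+q\,\EX_0\int_0^{T_x}f(X_s)\,ds,\qquad x\geq0,
\end{equation}
and in particular the last claim.

Let $A_t=q\int_0^{t\wedge T_b}\Id{X_s\leq a}\,ds$. For $x\leq a$, split the integral defining $C$ at $T_x$. Before that time the indicator equals $1$, so \eqref{eq:f} and the strong Markov property yield
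\begin{equation}\label{eq:const}
C=f(x)+\EX_x\int_0^\infty f(X_s)\,dA_s,\qquad 0\leq x\leq a .
\end{equation}
Since $dA_t=q\Id{t<T_b,\,X_t\leq a}\,dt$, we may use \eqref{eq:const} at $x=X_t$ inside an integral against $dA_t$. By the Markov property at $t$ and Tonelli's theorem,
\begin{align*}
C\,\EX_0\big[1-e^{-A_\infty}\big]
&=\EX_0\int_0^\infty Ce^{-A_t}\,dA_t\\
&=\EX_0\int_0^\infty\Big(f(X_t)+\int_t^\infty f(X_s)\,dA_s\Big)e^{-A_t}\,dA_t\\
&=\EX_0\int_0^\infty f(X_s)\Big(e^{-A_s}+\int_0^se^{-A_t}\,dA_t\Big)dA_s\\
&=\EX_0\int_0^\infty f(X_s)\,dA_s\;=\;C-1 .
\end{align*}
Hence $C\,\EX_0[e^{-A_\infty}]=1$.
\end{proof}

To evaluate $C$ when $b=\infty$ we need the potential measure from the origin. It can be read off from the entrance law of Bertoin and Yor \cite{BYent}, but it also has a short direct derivation.

\begin{lemma}\label{lem:potential}
Suppose that $\xi$ is unkilled and that $m=\psi'(0^+)>0$. Then, for every Borel function $g\geq0$,
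\[
\EX_0\int_0^\infty g(X_s)\,ds=\frac1m\int_0^\infty g(x)\,x^{\alpha-1}\,dx .
\]
\end{lemma}

\begin{proof}
Here $\theta=0$ and $\xi$ drifts to $+\infty$, so $X$ never hits $0$ from a positive starting point. Fix $h>0$. By \eqref{eq:levy},
\[
\E\int_0^{\tau_h}e^{u(\xi_s-h)}\,ds=\frac{1-e^{-uh}}{\psi(u)},
\]
and monotone convergence as $u\downarrow0$ gives Wald's identity $\E[\tau_h]=h/m$.

Under $\PX_0$ the times $T_{e^{kh}}$, $k\in\mathbb Z$, increase with $k$. Each has the law of $e^{\alpha kh}T_1$, and $0<T_1<\infty$, so they almost surely partition $(0,\infty)$. Apply the strong Markov property and \eqref{eq:lamperti} on each piece. For any interval $B=(y,y+h]$,
\[
\EX_0\int_0^\infty X_s^{-\alpha}\Id{\log X_s\in B}\,ds
=\sum_{k\in\mathbb Z}\E\int_0^{\tau_h}\Id{kh+\xi_s\in B}\,ds=\E[\tau_h]=\frac hm,
\]
because $kh+\xi_s\in B$ for exactly one $k$. As $y$ and $h$ are arbitrary, the left side, viewed as a measure in $B$, is Lebesgue measure divided by $m$. Integrating $z\mapsto e^{\alpha z}g(e^z)$ against it proves the lemma.
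\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ct}]
Lemma \ref{lem:kac} with $b=a$ gives
\[
\EX_0^\psi\big[e^{-qT_a}\big]=\frac{1}{\I_{\psi,\alpha}(qa^\alpha)} .
\]

Let $\phi=\T_\alpha\psi$. By Lemma \ref{lem:T} this is an unkilled Laplace exponent. Its largest zero is $0$, and $\phi'(0^+)=\psi(\alpha)/\alpha>0$. From $\phi(k\alpha)=\frac{k}{k+1}\psi((k+1)\alpha)$ we get $\prod_{k=1}^n\phi(k\alpha)=\frac1{n+1}\prod_{k=2}^{n+1}\psi(k\alpha)$, which says that
\begin{equation}\label{eq:derivative}
\I_{\phi,\alpha}=\psi(\alpha)\,\I_{\psi,\alpha}' .
\end{equation}
Now apply Lemma \ref{lem:kac} to $\phi$ with $b=\infty$. By Lemma \ref{lem:potential} and \eqref{eq:derivative}, the constant is
\[
C=1+\frac{q\alpha}{\psi(\alpha)}\int_0^a\I_{\phi,\alpha}(qx^\alpha)\,x^{\alpha-1}\,dx
=1+\int_0^{qa^\alpha}\I_{\psi,\alpha}'(z)\,dz=\I_{\psi,\alpha}(qa^\alpha)<\infty .
\]
The two random variables therefore have the same Laplace transform, and hence the same law.

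Self-decomposability follows by the usual scaling argument. For $0<c<1$, write $T_a=T_{ca}+(T_a-T_{ca})$ under $\PX_0^\psi$. The two terms are independent by the strong Markov property, since $X_{T_{ca}}=ca$. The first has the law of $c^\alpha T_a$, and $c^\alpha$ ranges over $(0,1)$.
\end{proof}

\section{Examples}

The first two examples are taken from \cite{KP}. The third shows that the same lemmas apply beyond the theorem.

\begin{exa}[Bessel processes]
Take $\alpha=2$ and $\psi_\nu(u)=\frac12u(u+\nu-2)$ with $\nu>0$, so that $\PX_0^{\psi_\nu}=Q^{(\nu)}$. Then $\theta=(2-\nu)^+<2$ and $\T_2\psi_\nu=\psi_{\nu+2}$, so Theorem \ref{thm:ct} gives \eqref{eq:bessel}. Here
\[
\I_{\psi_\nu,2}(z)=\sum_{n=0}^\infty\frac{\Gamma(\nu/2)}{n!\,\Gamma(n+\nu/2)}\Big(\frac z2\Big)^n ,
\]
and \eqref{eq:derivative} is the classical relation $(x^{-\mu}I_\mu(x))'=x^{-\mu}I_{\mu+1}(x)$ for the modified Bessel function of index $\mu=\nu/2-1$.
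\end{exa}

\begin{exa}[Stable processes]
For $1<\alpha<2$, the exponent $\psi(u)=\Gamma(u+1)/\Gamma(u+1-\alpha)$ has a killing term, and $\theta=\alpha-1$. It corresponds to the spectrally negative $\alpha$-stable process reflected at its infimum. The transformed exponent $\T_\alpha\psi(u)=\Gamma(u+\alpha)/\Gamma(u)$ corresponds to the stable process conditioned to stay positive. The product $\psi(\alpha)\cdots\psi(n\alpha)$ telescopes to $\Gamma(n\alpha+1)$, so $\I_{\psi,\alpha}$ is the Mittag-Leffler function. This is the self-similar case of the identity in \cite{Bertoin92}.
\end{exa}

\begin{exa}[Exponents outside the range of $\T_\alpha$]
Let $\phi$ be any unkilled spectrally negative Laplace exponent with $m=\phi'(0^+)>0$. Lemmas \ref{lem:kac} and \ref{lem:potential} give
\[
\EX_0^\phi\exp\left(-q\int_0^\infty\Id{X_s\leq a}\,ds\right)
=\left(1+\frac1{\alpha m}\int_0^{qa^\alpha}\I_{\phi,\alpha}(z)\,dz\right)^{-1}.
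\]
This applies, for instance, to $\phi(u)=2u+e^{-u}-1$. That exponent is not of the form $\T_\alpha\psi$: its jump measure is a point mass, whereas the measure $\Pi_\alpha$ of Lemma \ref{lem:T} either vanishes or charges every interval $(0,\varepsilon)$.

The formula also explains why $\T_\alpha$ appears in the theorem. Passing from the passage time to the occupation time integrates the series $\I$, while by \eqref{eq:derivative} the transformation $\T_\alpha$ differentiates it.
\end{exa}

\end{document}
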